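\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\AAA{\mathcal A}
\def\UU{\mathcal U}
\def\VV{\mathcal V}
\def\PP{\mathcal P}
\def\BB{\mathcal B}
\def\symm{\mathfrak S}
\def\VG{\mathrm{VG}}
\def\Sym{\operatorname{Sym}}
\def\sgn{\operatorname{sgn}}
\def\supp{\operatorname{supp}}
\def\codim{\operatorname{codim}}
\def\Rees{\operatorname{Rees}}
\def\Ehr{\operatorname{Ehr}}
\def\cdes{\operatorname{cdes}}
\newcommand{\defn}{\medskip\noindent{\bf Definition.} }

\begin{document}

\title[On toric arrangements and Whitehouse representations]{On toric arrangements and Whitehouse representations of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

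\begin{abstract}
The Early--Reiner subalgebra theorem for Whitehouse's representations is extended to arbitrary toric arrangements, with explicit generators and relations. For root systems, it is shown to keep its original form exactly in the classical types.
\end{abstract}

\maketitle

\section{Introduction}

Whitehouse \cite{Wh} discovered that the Eulerian representations of $\symm_{n-1}$ are restrictions of representations $F_n^{(1)},\ldots,F_n^{(n-1)}$ of $\symm_n$, which she cut out by idempotents. Let $X_n$ be the space of $n$ distinct labelled points of $SU_2$, up to simultaneous translation. Early and Reiner \cite{ER} showed that $\sgn\otimes F_n^{(n-1-m)}\cong H^{2m}X_n$. Their main theorem identifies $H^*X_n$ with a subalgebra of the cohomology of the configuration space of $n$ points in $\RR^3$: the one generated by the sums $u_{ij}+u_{jk}+u_{ki}$ of Cohen's classes.

Replacing $SU_2$ by its maximal torus $U_1$ turns $X_n$ into the complement of the toric arrangement of type $A_{n-1}$; see \cite{MPY}. Parts of the picture have since been carried over to other arrangements.
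\begin{itemize}
\item Brauner \cite{Br} treated configurations with $g_i\neq\pm g_j$, obtaining lifts for hyperoctahedral groups.
\item Crowley, Dorpalen-Barry, Henriques and Proudfoot \cite{CDHP} treated all graphs, identifying the cohomology with an internal zonotopal algebra. With \cite{CP1}, this settled the conjecture of \cite{MPY} for all graphs; complete graphs are due to Pagaria \cite{Pa}.
\item Kirillov and Nenashev, and again Crowley and Proudfoot \cite[Rem.~2.3]{CP2}, embedded the internal zonotopal algebra of any unimodular arrangement in the Artinian Orlik--Terao algebra.
\end{itemize}
All of these arrangements are unimodular, which among irreducible root systems happens only in type $A$. Our aim is to remove this hypothesis. All algebras and cohomology groups below have complex coefficients.

We first recall the linear theory. Given linear forms $\chi_e$ on a real vector space $V$, a set of indices is \emph{independent} if its forms are. A \emph{circuit} $C$ is a minimal dependent set, and it comes with a primitive integer (or, for irrational forms, real) relation $\sum_{e\in C}c_e\chi_e=0$. We write $u_S=\prod_{e\in S}u_e$, and similarly for other symbols. Suppose that no two forms are proportional. Varchenko and Gelfand \cite{VG} filtered the functions on the chambers by their degree as polynomials in the Heaviside functions of the half-spaces $\chi_e>0$. The associated graded ring is
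$$
\VG=\CC[u_e]\Big/\Big(u_e^2,\ \ \sum_{e\in C}\sgn(c_e)\,u_{C-e}\ \text{ for circuits }C\Big).
$$
Let $M_3$ be the complement of the subspaces $\ker\chi_e\otimes(\RR\oplus\CC)$, with $U_1$ scaling $\CC$. Moseley \cite[Thm.~1.4, \S4]{Mo} proved that $H^*M_3\cong\VG$, with $u_e$ pulled back along $\chi_e$ from $H^2(\RR^3\setminus0)$. He also proved that restriction to the fixed points identifies $H^*_{U_1}M_3$ with the Rees algebra of the filtration.

\defn
Let $N$ be a lattice of rank $r$, let $V=N\otimes\RR$, and let $T=V/N$. A \emph{toric arrangement} $\AAA$ is a finite family of distinct hypertori
$$H_e=\{x\in T:\chi_e(x)\in a_e+\ZZ\},\qquad e\in E,$$
where the $a_e$ are real and the $\chi_e\in\mathrm{Hom}(N,\ZZ)$ are primitive and span the dual of $V$. A \emph{layer} is a component of an intersection of hypertori, $T$ included. For independent $S\subset E$, put $H_S=\bigcap_{e\in S}H_e$, and let $\nu(S)$ be its number of components. Call $\AAA$ \emph{unimodular} if $\nu(S)=1$ for all such $S$.
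\medskip

The components of $M=T\setminus\bigcup H_e$ are open polytopes. Near $x\in T$ one sees a linear arrangement, indexed by $E_x=\{e:x\in H_e\}$, whose graded ring we call $\VG_x$.

\defn
Let $R$ be the ring of locally constant functions on $M$, and let $F_m\subset R$ consist of those with Heaviside degree at most $m$ near every point of $T$. Put
$$\VV=\VV(\AAA)=\bigoplus_mF_m/F_{m-1},\qquad \Rees=\bigoplus_mF_m\hbar^m\subset R[\hbar].$$
For independent $S$ and a component $L$ of $H_S$, let $u_{S,L}\in\prod_{x\in T}\VG_x$ have $x$-component $u_S$ if $x\in L$, and $0$ otherwise. These elements span a graded ring $\UU=\bigoplus_L\UU_L$, where $\UU_L$ is spanned by the $u_{S,L}$ and has degree $\codim L$. We write $u_e$ for $u_{\{e\},H_e}$.
\medskip

For $f\in F_m$, let $\sigma_x(f)$ be the class of its germ at $x$ in degree $m$ of $\VG_x$, and call $\sigma(f)=(\sigma_x(f))_x$ its \emph{symbol}. The grading of $\VV$ is an eigenspace decomposition, as it is for the Eulerian representations.

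\begin{proposition}\label{eigen}
The symbol is an injective algebra map $\sigma:\VV\to\UU$. If $k\geq2$ is an integer with $kL=L$ for every layer $L$, then the operator $(\Psi_kf)(x)=\sum_{kx'=x}f(x')$ is diagonalizable on $R$. Its $k^{r-m}$-eigenspace does not depend on $k$ and is a complement to $F_{m-1}$ in $F_m$.
\end{proposition}

To describe the image of $\sigma$, define for $\omega\in H^*(T)$, which is the exterior algebra on $\mathrm{Hom}(N,\CC)$,
\begin{equation}\label{d}
d\big(u_{S,L}\otimes\omega|_L\big)=\sum_{e\in S}\frac{\nu(S-e)}{\nu(S)}\ u_{S-e,L_e}\otimes(\chi_e\wedge\omega)|_{L_e},
\end{equation}
where $L_e$ is the component of $H_{S-e}$ containing $L$. The generators of $\VV$ will be built from the functions $y_e=\lfloor\chi_e-a_e\rfloor$ on $V$.

\defn
Let $K=\{c\in\CC^E:\sum c_e\chi_e=0\}$. Let $G$ be the finite set of $\psi\in(\CC^\times)^E$ such that $\supp\psi=\{e:\psi_e\neq1\}$ is independent and $\prod_e\psi_e^{\chi_e(n)}=1$ for all $n\in N$. For $c\in K$ and $\psi\in G$, the functions
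$$
v_c=\sum_ec_ey_e\in F_1,\qquad \tau_\psi=\prod_{e\in\supp\psi}\frac{\psi_e^{\,y_e}}{1-\psi_e^{-1}}\in F_{|\supp\psi|}
$$
are periodic, and we use the same names for their classes in $\VV$. For a layer $L\subset H_{\supp\psi}$, put $\psi(L)=\prod_{e\in\supp\psi}\psi_e^{\chi_e(x)-a_e}$, where $x\in V$ is any point over $L$.

\defn
A \emph{model} for $\AAA$ is a $U_1$-space $X$ with fixed locus $M$, such that restriction to $H^*_{U_1}M=R[\hbar]$ maps $H^*_{U_1}X$ isomorphically onto $\Rees$. It is an \emph{$SU_2$-model} if the action extends to $SU_2$, with the Weyl group of $SU_2$ acting on $M$ by $x\mapsto-x$.
\medskip

By the Gysin sequence, a model has $H^*X\cong\Rees/(\hbar)=\VV$, with degrees halved. This isomorphism respects all symmetries that commute with $U_1$. We use two kinds of spaces. For any $\AAA$, let $U_1$ scale $z$ in
$$
Y(\AAA)=\{(x,z)\in T\times(N\otimes\CC):\chi_e(z)\neq0\text{ for all }e\in E_x\}.
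$$
When $T=U_1^r$, call $\AAA$ \emph{graphic} if its equations have the forms $g_i=\zeta g_j$ and $g_i=\zeta$ with $\zeta\in U_1$. Call it \emph{signed} if they have the forms $g_i=g_j^{\pm1}$ and $g_i=\pm1$. In both cases the same equations define submanifolds $Z_e\subset SU_2^r$. Let $X(\AAA)$ be their complement, with $U_1$ acting by conjugation.

Here is the main result.

\begin{theorem}\label{main}
Let $\AAA$ be any toric arrangement.
\begin{enumerate}
\item[(i)] For each $m$ there is an exact sequence, equivariant for the affine symmetries of $\AAA$,
$$
0\to\VV_m\xrightarrow{\sigma}\UU_m\xrightarrow{d}\bigoplus_{\codim L=m-1}\UU_L\otimes H^1(L)\xrightarrow{d}\bigoplus_{\codim L=m-2}\UU_L\otimes H^2(L)\xrightarrow{d}\cdots\xrightarrow{d}H^m(T)\to0.
$$
In particular $\VV$ has Hilbert series $\sum_L|\mu(T,L)|\,t^{\codim L}(1-t)^{\dim L}$, where $\mu$ is the M\"obius function of the poset of layers.
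\item[(ii)] The algebra $\VV$ is generated by the $v_c$, which are linear in $c\in K$, and the $\tau_\psi$, with $\tau_1=1$. The following relations are a complete set. In (b) and (c), $c$ is the relation on the circuit $C$, and $J=C\setminus\supp\psi$.
\begin{itemize}
\item[(a)] $\tau_\psi\tau_{\psi'}=\tau_{\psi\psi'}$ if the supports are disjoint with independent union, and $\tau_\psi\tau_{\psi'}=0$ otherwise.
\item[(b)] $\tau_\psi\,v_c^{|J|}=0$ for every $\psi\in G$ and every circuit $C$.
\item[(c)] For every $D\subset E$ containing exactly one circuit $C$, and every component $L$ of $\bigcap_{e\in D}H_e$,
$$
\rho_{D,L}:=\sum_{\substack{\psi\in G\\ D\setminus C\,\subset\,\supp\psi\,\subset\,D}}\frac{\tau_\psi\,v_c^{|J|-1}}{\psi(L)\,(|J|-1)!\,\prod_{e\in J}c_e}=0.
$$
\end{itemize}
Moreover, $\VV$ is generated in degree one if and only if $\UU$ is.
\item[(iii)] The image of $H^*_{U_1}Y(\AAA)$ in $R[\hbar]$ is $\Rees$. If $\AAA$ is graphic or signed, then $X(\AAA)$ is a model. Thus $H^*X(\AAA)\cong\VV$, and restriction to a small neighborhood of $x\in T$ corresponds to $\sigma_x$.
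\end{enumerate}
\end{theorem}

Now let $\Phi$ be an irreducible reduced crystallographic root system with Weyl group $W$. Take $N$ to be the coweight lattice, and let $\VV(\Phi)$ be the ring of the arrangement $\{\alpha\in\ZZ\}_{\alpha\in\Phi^+}$. Its local ring at the origin is the ring $\VG(\Phi)$ of the reflection arrangement. In that ring put $u_{-\alpha}=-u_\alpha$ and
$$v_{\alpha\beta\gamma}=u_\alpha+u_\beta+u_\gamma\qquad\text{for roots with }\alpha+\beta+\gamma=0.$$
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $-\alpha_0=\sum_{i\geq1}n_i\alpha_i$ the highest root, with $n_0=1$. Let $\Omega\subset W$ be the stabilizer of the image in $T$ of the fundamental alcove $A$; its order is the index of connection. Put
$$
\cdes(w)=\sum_{i:\,w^{-1}\alpha_i<0}n_i,\qquad \Ehr(n)=\#\Big\{(b_0,\ldots,b_r)\in\ZZ_{\geq0}^{r+1}:\sum n_ib_i=n\Big\}.
$$
For the classical types define $X_{A_{n-1}}=X_n$ and, inside $SU_2^n$ with $i\neq j$ throughout,
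$$
X_{B_n}=\{g_i\neq g_j^{\pm1},\ g_i\neq1\},\qquad X_{C_n}=\{g_i\neq g_j^{\pm1},\ g_i\neq\pm1\}/\pm1,\qquad X_{D_n}=\{g_i\neq g_j^{\pm1}\}/\pm1.
$$

\begin{theorem}\label{weyl}
Let $\Phi$ be as above.
\begin{enumerate}
\item[(i)] There are orthogonal idempotents $\mathfrak f_0,\ldots,\mathfrak f_r$ in $\CC W$ with $\CC W\mathfrak f_m\cong\VV(\Phi)_m$, determined by
$$
\sum_{m=0}^rk^{r-m}\,\mathfrak f_m=\frac1{|\Omega|}\sum_{w\in W}\Ehr(k-\cdes(w))\,w\qquad\text{for all positive }k\equiv1\bmod\mathrm{lcm}(n_i).
$$
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ has type $A$, $B$, $C$ or $D$;
\item[(b)] $\VV(\Phi)$ is generated in degree one;
\item[(c)] $\sigma_0:\VV(\Phi)\to\VG(\Phi)$ is injective;
\item[(d)] the arrangement has an $SU_2$-model.
\end{itemize}
When they hold, restriction to a neighborhood of the identity maps $H^*X_\Phi\cong\VV(\Phi)$ isomorphically and $W$-equivariantly onto the subalgebra of $\VG(\Phi)$ generated by the $v_{\alpha\beta\gamma}$. Otherwise that subalgebra has dimension less than $\dim\VV(\Phi)=|W|/|\Omega|$.
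\end{enumerate}
\end{theorem}

In type $A$, part (ii) is the theorem of Early and Reiner, and the modules in (i) are the sign twists of Whitehouse's. The next three sections contain the proofs. The last one compares the results with earlier work, notably that of Khovanskii, Kiritchenko and Timorin \cite{KKT}, and says what is left open.

\section{Proof of Proposition~\ref{eigen}}\label{sec:eigen}

We use three standard facts about the linear rings $\VG$; see \cite{VG,Co}.
\begin{itemize}
\item[(V1)] One has $u_S=0$ for dependent $S$. The ring is a direct sum over flats, the summand of a flat being spanned by the $u_S$ for its bases $S$. This summand has dimension $|\mu|$. Its linear relations are spanned by the sums $\sum_{e\in C}\sgn(c_e)u_{D-e}$, where $D$ is a basis together with one more element of the flat, and $C$ is the circuit in $D$.
\item[(V2)] The ring of a subarrangement injects, since its no-broken-circuit basis is part of such a basis for the whole arrangement. So adding hyperplanes does not change the degree of a function.
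\item[(V3)] For a reflection arrangement, the top summand is spanned by the $u_S$ with $S$ the set of walls of a chamber, since the indicator functions of chambers span all functions.
\end{itemize}

The flats at $x$ correspond to the layers through $x$. Let $f\in F_m$. For $x'$ near $x$, one gets $\sigma_{x'}(f)$ from $\sigma_x(f)$ by setting $u_e=0$ for $e\notin E_{x'}$. So for each layer $L$ of codimension $m$, the $L$-component of $\sigma_x(f)$ is locally constant, hence constant, as $x$ moves in $L$. Calling it $\sigma_L(f)\in\UU_L$, we have $\sigma(f)=\sum_L\sigma_L(f)\in\UU_m$. The symbol is multiplicative, and it vanishes exactly when $f\in F_{m-1}$. This gives the first assertion.

If $kx'=x$, then $E_{x'}\subset E_x$, because $kH_e=H_e$. The germ of $\Psi_kf$ at $x$ is the sum of the dilated germs of $f$ at these points $x'$. So $\Psi_k$ preserves $F_m$, and $\sigma_x(\Psi_kf)=\sum_{x'}\sigma_{x'}(f)$.

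Let $x$ be a generic point of a layer $L$ of codimension $m$. A point $x'$ contributes only if it lies on a layer $L'$ of codimension $m$. Then $x\in kL'=L'$, which forces $L'=L$. There are $k^{r-m}$ preimages of $x$ in $L$, and each contributes $\sigma_L(f)$. Hence $\Psi_k$ acts on $F_m/F_{m-1}$ as the scalar $k^{r-m}$. These scalars are distinct, so $\Psi_k$ is diagonalizable and its eigenspaces split the filtration. The eigenspaces do not depend on $k$, since the operators commute: $\Psi_k\Psi_l=\Psi_{kl}$.

\section{Proof of Theorem~\ref{main}}

Parts (i) and (ii) both come from a larger ring, which turns out to be a polynomial ring over $\VV$.

\subsection{Functions of polynomial growth}\label{sec:growth}

Consider locally constant functions on the preimage of $M$ in $V$, periodic or not. Let $\widetilde F_p$ consist of those of degree at most $p$ near every point. As in Section~\ref{sec:eigen}, each $f\in\widetilde F_p$ has a symbol $\sigma_{\widetilde L}(f)\in\UU_L$ along every affine subspace $\widetilde L$ lying over a layer $L$ of codimension $p$. These symbols all vanish exactly when $f\in\widetilde F_{p-1}$.

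For $n\in N$ put $(\Delta_nf)(x)=f(x+n)-f(x)$, and define
$$P_{-1}=0,\qquad P_m=\{f\in\widetilde F_m:\Delta_nf\in P_{m-1}\text{ for all }n\in N\}.$$
This is an increasing filtration. It is multiplicative, by induction using $\Delta_n(fg)=\Delta_nf\cdot g+f\cdot\Delta_ng+\Delta_nf\cdot\Delta_ng$. Let $\PP=\bigoplus P_m/P_{m-1}$, and let $\PP_m^{\leq p}$ be the image of $P_m\cap\widetilde F_p$ in $\PP_m$. Since $R\cap P_m=F_m$, we have $\VV\subset\PP$. Also $y_e\in P_1$.

A monomial $\tau_\psi y^a$ has \emph{degree} $|\supp\psi|+|a|$ and \emph{support} $\supp\psi\cup\{e:a_e>0\}$, where $a$ now denotes an exponent vector. Call it \emph{standard} if its support $S$ is independent. Let $L^\perp$ be the complex span of the $\chi_e$ with $L\subset H_e$. Introduce a formal symbol $[S,L]$ for each component $L$ of $H_S$, and put
\begin{equation}\label{lambda}
\lambda(\tau_\psi y^a)=\sum_L\psi(L)\,[S,L]\otimes\big(\partial_{S\setminus\supp\psi}\,y^a\big)(\chi)\ \in\ \bigoplus_L[S,L]\otimes\Sym L^\perp.
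\end{equation}
Here $\partial_e=\partial/\partial y_e$, and $(\chi)$ means substituting $\chi_e$ for $y_e$. The components of $H_S$ correspond to the elements of $\ZZ^S/\{(\chi_e(n))_{e\in S}:n\in N\}$. The $\psi\in G$ supported in $S$ are the characters of this finite group, with values $\psi(L)$. Hence $\lambda$ takes the standard monomials of support $S$ to a basis of the target in \eqref{lambda}.

\begin{lemma}\label{gr}
Taking leading terms of symbols gives isomorphisms
$$\PP_m^{\leq p}/\PP_m^{\leq p-1}\ \cong\bigoplus_{\codim L=p}\UU_L\otimes\Sym^{m-p}L^\perp.$$
On standard monomials with support of size $p$, the map is $\lambda$ followed by $[S,L]\mapsto u_{S,L}$. Consequently $\PP^{\leq p}$ is spanned by standard monomials with support of size at most $p$.
\end{lemma}

\begin{proof}
Let $f\in P_m\cap\widetilde F_p$. The group $N$ permutes the subspaces $\widetilde L$ over $L$ transitively, and all $(m-p+1)$-fold differences of $f$ lie in $\widetilde F_{p-1}$. So $\widetilde L\mapsto\sigma_{\widetilde L}(f)$ is a polynomial of degree at most $m-p$. Its part of degree $m-p$ lies in $\UU_L\otimes\Sym^{m-p}L^\perp$ and vanishes when $f\in P_{m-1}$. This defines the map.

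A standard monomial of support $S$ is a product of functions $\varphi_e(y_e)$ for $e\in S$. Its symbol along $\{\chi_e-a_e=z_e\text{ for }e\in S\}$ is $u_S\prod_e(\varphi_e(z_e)-\varphi_e(z_e-1))$, and its other symbols of degree $|S|$ vanish. If $\varphi_e(y)=y^b$, the jump has leading term $bz^{b-1}$. If $\varphi_e(y)=\psi_e^yy^b/(1-\psi_e^{-1})$, it has leading term $\psi_e^zz^b$. This gives \eqref{lambda}, and hence surjectivity.

By induction on $m$, every family of polynomials of degree at most $m-p$ is therefore the symbol of an element of $P_m\cap\widetilde F_p$. So if $f$ has zero leading term, it has the same symbol as some $f'\in P_{m-1}\cap\widetilde F_p$. Then $f-f'\in P_m\cap\widetilde F_{p-1}$, which proves injectivity.
\end{proof}

Fix a maximal independent set $B\subset E$. Each $y_e$ is the sum of some $v_c$ and a linear combination of the $y_b$ with $b\in B$. Substituting this into standard monomials shows that $P_m=\sum_aF_{m-|a|}\,y^a$, with $a$ supported on $B$, and that the coefficients can be taken to be polynomials in the $v_c$ and $\tau_\psi$. The sum is direct: evaluating a relation at $x+n$ gives a polynomial in $n$ that vanishes on all of $N$. Therefore
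\begin{equation}\label{slice}
\PP=\VV[\,y_b:b\in B\,]\ \text{ is a polynomial ring, and $\VV$ is generated by the $v_c$ and $\tau_\psi$.}
\end{equation}

\subsection{Proof of Theorem~\ref{main}(i)}

Since $\Delta_{n+n'}=\Delta_n+\Delta_{n'}+\Delta_n\Delta_{n'}$, the operators $\Delta_n$ induce a derivation $\nabla:\PP_m\to\PP_{m-1}\otimes H^1(T)$. It kills $\VV$ and sends $y_e$ to $\chi_e$. By \eqref{slice}, the resulting complex $\PP\otimes H^*(T)$ is $\VV$ tensored with the de Rham complex of a polynomial ring. So the subcomplex with terms $\PP_{m-q}\otimes H^q(T)$ has cohomology $\VV_m$ at $q=0$, and no other.

Filter this subcomplex by the $\PP^{\leq p}$. By Lemma~\ref{gr}, the $p$-th quotient is a sum, over layers of codimension $p$, of the weight $m-p$ parts of $\UU_L\otimes\Sym L^\perp\otimes H^*(T)$, with the de Rham differential of $\Sym L^\perp$. Since $H^1(L)=H^1(T)/L^\perp$, its cohomology is $\bigoplus_L\UU_L\otimes H^{m-p}(L)$, concentrated at $q=m-p$. So the first page of the spectral sequence is a single complex, and no later differential is possible. This yields an exact sequence with the stated terms, beginning with $\sigma$. The construction involves no choices, so it is equivariant.

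It remains to identify the differential. For $\psi$ supported in $S$, the element $\tau_\psi y_{S\setminus\supp\psi}\otimes\omega$ represents $\sum_L\psi(L)u_{S,L}\otimes\omega|_L$. Its image under $\nabla$ represents
$$\sum_{e\in S:\ \psi_e=1}\ \sum_{L'}\psi(L')\,u_{S-e,L'}\otimes(\chi_e\wedge\omega)|_{L'},$$
where $L'$ runs over the components of $H_{S-e}$. Fix $L$, divide by $\nu(S)\psi(L)$, and sum over $\psi$. Orthogonality of characters gives \eqref{d}. The Hilbert series follows by taking Euler characteristics, using (V1).

\subsection{Proof of Theorem~\ref{main}(ii)}

Generation is part of \eqref{slice}. For the last assertion of (ii), note that the case $p=m$ of Lemma~\ref{gr} gives a surjective algebra map $\PP\to\UU$ extending $\sigma$. Its kernel is spanned by the standard monomials whose degree exceeds the size of their support, and each of these is a product of two elements of positive degree. So $\UU$ is generated in degree one if and only if $\PP$ is. By \eqref{slice}, this happens if and only if $\VV$ is.

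We turn to the relations. Relation (a) for disjoint supports with independent union holds already for functions. The other cases of (a), and relation (b), hold because the symbols are locally combinations of monomials that are dependent or not squarefree.

Let $\BB=\bigoplus_{\psi\in G}\tau_\psi\CC[y_e:e\in E]$ be the abstract ring with multiplication (a). We have $\CC[y_e:e\in E]=(\Sym K)[y_b:b\in B]$. By \eqref{slice}, it therefore suffices to show that (b) and (c) generate the kernel of $\BB\to\PP$.

\medskip\noindent
{\sf Step 1: modulo {\rm(b)}, every monomial is a combination of standard monomials with support inside its own.}
Suppose that the support $S$ of $\tau_\psi y^a$ contains a circuit $C$, so that $y_J$ divides $y^a$. For $e\in C$, $i\geq1$ and $g\in\CC[y_f:f\in S]$,
$$\partial_e(v_c^ig)=v_c^{i-1}(ic_e+v_c\partial_e)g.$$
The operator $ic_e+v_c\partial_e$ preserves degrees. It is invertible, because it becomes $c_e(i+v_c\,\partial/\partial v_c)$ when $y_e$ is replaced by $v_c$ as a coordinate. Hence $g\mapsto\partial_J(v_c^{|J|}g)$ is bijective. Choose $g$ with $\partial_J(v_c^{|J|}g)=\partial_Jy^a$. Then no monomial of $y^a-v_c^{|J|}g$ is divisible by $y_J$. So all monomials of $\tau_\psi(y^a-v_c^{|J|}g)$ have support strictly inside $S$, and we finish by induction.

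\medskip\noindent
{\sf Step 2: the elements {\rm(c)} lift the relations {\rm(V1)}.}
Fix $D,C,L$ as in (c), put $p=|D|-1$, and let $g\in\CC[y_e:e\in D]$ be homogeneous. For $C\subset D'\subset D$, choose a homogeneous $g_{D'}$ in the same variables with $\partial_{D\setminus D'}\,g_{D'}=g$. Let $L'$ be the component of $\bigcap_{e\in D'}H_e$ containing $L$, and set
$$\xi=\sum_{C\subset D'\subset D}\rho_{D',L'}\,g_{D'}.$$
By Step 1, $\xi$ is congruent modulo (b) to a combination $\xi'$ of standard monomials supported in $D$. We claim that $\lambda$ sends the part of $\xi'$ with supports of size $p$ to a nonzero multiple of
\begin{equation}\label{lift}
\sum_{e\in C}\sgn(c_e)\,[D-e,L]\otimes g(\chi).
\end{equation}

The supports of size $p$ are the sets $D-e$ with $e\in C$. For such an $e$, define a linear map $\lambda_e$ on all monomials supported in $D$. If $\psi_e=1$, use formula \eqref{lambda} with $S=D-e$; otherwise let $\lambda_e$ be zero. This map agrees with $\lambda$ on standard monomials of support $D-e$, and it kills the other standard monomials. It also kills the multiples of $\tau_\psi v_c^{|J|}$, since only $|J|-1$ of its derivatives can act on $v_c$, and $v_c(\chi)=0$. Thus $\lambda_e(\xi')=\lambda_e(\xi)$.

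Each $\psi$ supported in $D-e$ occurs in $\xi$ exactly once, for $D'=C\cup\supp\psi$. In its term, the derivatives $\partial_{J-e}$ must all fall on $v_c^{|J|-1}$, and $\partial_{D\setminus D'}$ turns $g_{D'}$ into $g$. Summing over the components $L''$ of $H_{D-e}$, we get
$$
\lambda_e(\xi)=\frac1{c_e}\sum_{L''}\sum_\psi\frac{\psi(L'')}{\psi(L)}\,[D-e,L'']\otimes g(\chi)=\frac{\nu(D-e)}{c_e}\,[D-e,L]\otimes g(\chi).
$$
Let $\Gamma$ be the quotient of $\ZZ^D$ by the image of $N$. The map $z\mapsto\sum c_ez_e$ identifies $\Gamma$ modulo torsion with $\ZZ$, and $\nu(D-e)$ is the order of the quotient of $\Gamma$ by the $e$-th basis vector. Hence $\nu(D-e)=|c_e|\,|\Gamma_{\rm tors}|$, and the claim follows.

\medskip\noindent
{\sf Step 3: conclusion.}
Take $g=1$ in Step 2, so that $\xi$ has degree $p$. By \eqref{lift} and (V1), its image in $\UU$ is zero. By induction on $|D|$, the terms with $D'\neq D$ vanish, so $\sigma(\rho_{D,L})=0$. Thus (c) holds in $\VV$.

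Now let $\eta\in\BB$ be homogeneous with image zero in $\PP$. By Step 1 we may assume that $\eta$ is a combination of standard monomials, with supports of size at most $p$. By Lemma~\ref{gr} and (V1), $\lambda$ sends its part with supports of size $p$ to a combination of elements \eqref{lift}. Subtracting the corresponding combination of elements $\xi'$ removes this part, because $\lambda$ is injective on it. By induction on $p$, the element $\eta$ lies in the ideal generated by (b) and (c).

\subsection{Proof of Theorem~\ref{main}(iii)}

The two spaces are treated separately.

\medskip\noindent
{\sf The space $Y(\AAA)$.}
The part of $Y(\AAA)$ over a small ball around $x\in T$ is equivariantly homeomorphic to the space $M_3$ of the local arrangement. By Moseley's theorem, the image of $H^*_{U_1}Y(\AAA)$ lies in $\Rees$. By part (ii), it remains to show that the image contains $\hbar v_c$ for integral $c$, and $\hbar^{|\supp\psi|}\tau_\psi$.

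Cover $(\RR\times\CC)\setminus(\ZZ\times0)$ by the open sets $O_j=\{(s,z):z\neq0\text{ or }j<s<j+1\}$. Glue an equivariant line bundle $\mathcal L$ from frames $\epsilon_j$ on $O_j$, with $\epsilon_j=z^j\epsilon_0$ and $\epsilon_0$ invariant. Up to a global sign, its weight at a fixed point $(s,0)$ is $\lfloor s\rfloor$. The translation $s\mapsto s+1$ lifts to $\mathcal L$ by $\epsilon_j\mapsto\epsilon_{j+1}$, shifting weights by one.

Pull $\mathcal L$ back along $(\chi_e(x)-a_e,\chi_e(z))$ to a bundle $\mathcal L_e$ on the $N$-cover of $Y(\AAA)$. An element $n\in N$ acts on $\bigotimes\mathcal L_e^{c_e}$, shifting weights by $\sum c_e\chi_e(n)=0$. So this bundle descends equivariantly to $Y(\AAA)$, and its Chern class restricts to $\pm\hbar v_c$. Thus $\hbar F_1$ lies in the image, for every toric arrangement.

If $\psi$ has order $\ell$, pull $\AAA$ back to $V/\ell N$. There each factor $\psi_e^{y_e}$ is a well-defined function in $F_1$. So $\hbar^{|\supp\psi|}\tau_\psi$ comes from a class on the corresponding finite cover of $Y(\AAA)$. Averaging this class over $N/\ell N$ gives the required class on $Y(\AAA)$.

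\medskip\noindent
{\sf The space $X(\AAA)$.}
Write $Z_e=w_e^{-1}(1)$, where $w_e$ is one of $g_j^{-1}\zeta^{-1}g_i$, $g_jg_i$ or $\zeta^{-1}g_i$, and choose the sign of $\chi_e$ to match. Then $w_e$ pulls the generator of $H^3(SU_2)$ back to $\chi_e$, under the identification of $H^*(SU_2^r)$ with $H^*(T)$ that triples degrees.

Eliminating variables reduces any system of the equations to equations $g=\zeta g$, $g=\zeta$ or $g=g^{-1}$ in single unknowns. Each of these either holds identically or has the same solutions in $SU_2$ as in $U_1$. So the components of intersections of the $Z_e$ correspond bijectively to layers, with inclusions preserved. The component $Z_L$ meeting $T$ in $L$ is a copy of $SU_2^{\dim L}$, and $H^*(Z_L)$ is $H^*(L)$ with degrees tripled.

Around a point $(g_i)$, use the charts $\xi_i\mapsto g_i\exp\xi_i$. In the signed case, when $g_i\neq\pm1$, use instead $\xi_i\mapsto s_i\exp(\xi_i)s_i$, where $s_i$ is the square root of $g_i$ with positive trace. Each $Z_e$ through the point becomes $\ker\chi_e\otimes\mathfrak{su}_2$. The derivative of $w_e$ becomes $\chi_e\otimes\mathrm{id}$ followed by a rotation, so coorientations agree. At points of $T$ these charts commute with $U_1$.

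Consider the Leray spectral sequence of $\kappa:X(\AAA)\hookrightarrow SU_2^r$. Pulling back along $w_e$ from the inclusion $SU_2\setminus1\subset SU_2$ gives a section $u_e$ of $R^2\kappa_*\CC$ with $d_3u_e=\chi_e$. The product $u_S$ is supported on $\bigcap_{e\in S}Z_e$, so it splits into sections $u_{S,L}$. Moseley's theorem and (V1), applied to the stalks, show that the odd direct images vanish and that
$$R^{2p}\kappa_*\CC=\bigoplus_{\codim L=p}\UU_L\otimes\CC_{Z_L}.$$
Hence $E_2=E_3=\bigoplus_L\UU_L\otimes H^*(Z_L)$.

We claim that $d_3=d$. If $\nu(S)=1$, this follows on $u_{S,L}\otimes\omega$ from the Leibniz rule, which settles the graphic case. Next let $\AAA^+$ be the arrangement of all the signed equations. Its local arrangements are products of reflection arrangements of types $A$ and $B$, and the walls $S$ of any chamber of one of these have $\nu(S)=1$. So (V3) proves the claim for $\AAA^+$. For any signed $\AAA$, the $E_3$-page maps to that of $\AAA^+$, injectively by (V2), and compatibly with both $d_3$ and $d$. The claim follows.

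By part (i), $E_4$ is $\VV$, concentrated in one column. So $X(\AAA)$ has only even cohomology, with $\dim H^{2m}X(\AAA)=\dim\VV_m$. Its equivariant cohomology is then free over $\CC[\hbar]$. By the localization theorem it embeds in $R[\hbar]$, as $\bigoplus F'_m\hbar^m$ with $\dim F'_m=\dim F_m$. The charts at points of $T$, with Moseley's theorem, give $F'_m\subset F_m$. Hence $X(\AAA)$ is a model. The assertion about $\sigma_x$ follows from naturality of restriction, taking $\hbar$ to be the weight of $\CC\subset\mathfrak{su}_2$.

\section{Proof of Theorem~\ref{weyl}}

Every layer contains a layer of dimension zero. Such a point is $W$-conjugate to the image of a vertex of $A$, that is, to $0$ or to a fundamental coweight divided by the corresponding $n_i$. All $n_i$ are at most $2$ in the classical types, while each exceptional type has some $n_i=3$; see \cite[Ch.~VI]{Bo}.

\subsection{Proof of Theorem~\ref{weyl}(i)}

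If $k\equiv1\bmod\mathrm{lcm}(n_i)$, then multiplication by $k$ fixes all these points. So it preserves every layer, and Proposition~\ref{eigen} applies.

The group $W$ is transitive on the components of $M$. Thus $R\cong\CC W\Lambda$, where $\Lambda=|\Omega|^{-1}\sum_{w\in\Omega}w$ corresponds to the indicator function $1_A$. Since $\Psi_k$ commutes with $W$, it is right multiplication by the element $s_k\in\Lambda\CC W\Lambda$ corresponding to $\Psi_k1_A$. Its spectral projections are right multiplications by orthogonal idempotents $\mathfrak f_m$. We get $s_k=\sum k^{r-m}\mathfrak f_m$ and $\CC W\mathfrak f_m\cong\VV(\Phi)_m$.

Now $\Psi_k1_A$ is the sum of the indicator functions of the images of the alcoves inside $kA$. Each such alcove equals $wA+n$ for $|\Omega|$ pairs $(w,n)\in W\times N$, with $w$ running over a coset of $\Omega$. So the coefficient of $w$ in $|\Omega|s_k$ counts the $n\in N$ with $wA+n\subset kA$. Let $\delta_i$ be $1$ if $w^{-1}\alpha_i<0$, and $0$ otherwise. The inclusion holds exactly when the integers
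$$b_0=k+\alpha_0(n)-\delta_0,\qquad b_i=\alpha_i(n)-\delta_i\quad(1\leq i\leq r)$$
are nonnegative. The only other constraint on them is $\sum n_ib_i=k-\cdes(w)$, so the count is $\Ehr(k-\cdes(w))$.

\subsection{Proof of Theorem~\ref{weyl}(ii)}

The linear relations among the roots are spanned by those of the form $\alpha+\beta+\gamma=0$, together with $\alpha+(-\alpha)=0$. So $\sigma_0$ maps the subalgebra generated by $\VV(\Phi)_1$ onto the subalgebra generated by the $v_{\alpha\beta\gamma}$. The last two assertions of the theorem will follow from this and from what is proven below.

\medskip\noindent
{\sf Exceptional types: {\rm(b)}, {\rm(c)} and {\rm(d)} all fail.}
Let $\phi$ act on $\VV_m$ by $f(x)\mapsto(-1)^mf(-x)$. This algebra automorphism is the restriction of the automorphism $u_{S,L}\mapsto u_{S,-L}$ of $\UU$.

Each of (b), (c), (d) forces $\phi=1$ on $\VV$. For (b), this is because $\phi$ is trivial in degree one. For (c), it is because $\sigma_0\phi=\sigma_0$. For (d), an element of $SU_2$ that inverts $U_1$ acts on $\Rees$ by $f(x)\hbar^m\mapsto f(-x)(-\hbar)^m$. It therefore acts on $H^*X=\Rees/(\hbar)$ by $\phi$, and this action is trivial because $SU_2$ is connected.

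However, some layer is a point of order three, so there are layers with $L\neq-L$. Choose one of least codimension, and a nonzero $u_{S,L}$. Every layer $L_e$ in \eqref{d} satisfies $L_e=-L_e$, so $d(u_{S,L}-u_{S,-L})=0$. By Theorem~\ref{main}(i), the nonzero element $u_{S,L}-u_{S,-L}$ lies in $\sigma(\VV)$, and $\phi$ negates it.

\medskip\noindent
{\sf Classical types: {\rm(b)} holds.}
For a layer $L$, let $\Phi_L$ be the root system of roots that vanish on $L$ modulo $\ZZ$. Since $L$ contains a point of order at most two, each root in the span of $\Phi_L$ takes the constant value $0$ or $\frac12$ on $L$. So $\Phi_L$ determines these values. The roots in this span generate a saturated sublattice of the root lattice, because a base for them extends to a base of $\Phi$. Hence $\Phi_L$ determines $L$.

By (V3), $\UU_L$ is spanned by the $u_{S,L}$ with $S$ a base of $\Phi_L$, up to signs. For such an $S$ we have $\prod_{\alpha\in S}u_\alpha=\sum_{L'}u_{S,L'}$, summed over the components of $H_S$. Every component has $\Phi_{L'}\supset\Phi_L$, and the inclusion is strict unless $L'=L$. Downward induction on $|\Phi_L|$ shows that $\UU$ is generated in degree one. By Theorem~\ref{main}(ii), so is $\VV(\Phi)$.

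\medskip\noindent
{\sf Classical types: {\rm(c)} holds.}
In type $A$ every layer contains the origin, so $\UU=\VG(\Phi)$. In the other types, $T$ is either $U_1^n$ or $U_1^n/\pm1$, and the arrangement pulls back to a subarrangement of the full signed arrangement $\AAA^+$. By (V2), pullback embeds $\VV(\Phi)$ in $\VV(\AAA^+)$, compatibly with $\sigma_0$. So it is enough to treat $\sigma_0:\VV(\AAA^+)\to\VG(B_n)$.

Both rings have dimension $2^nn!$. The hypertori $g_i=-1$ miss the origin, and their forms are a basis. So for each $H_e$ through the origin there is a $c\in K$ with $c_e=1$ whose other nonzero entries belong to these hypertori. Then $\sigma_0(v_c)=u_e$. Thus $\sigma_0$ is surjective, and hence injective.

\medskip\noindent
{\sf Classical types: {\rm(d)} holds.}
Translating the last point to $1$ identifies $X_n$ with the space $X(\AAA)$ of a graphic arrangement. The space $X_{B_n}$ belongs to a signed arrangement, as do the double covers of $X_{C_n}$ and $X_{D_n}$. By Theorem~\ref{main}(iii) these are models. Dividing by the free action of $\pm1$ takes invariants in both $H^*_{U_1}$ and $\Rees$, so $X_{C_n}$ and $X_{D_n}$ are models too. In each case conjugation by all of $SU_2$ preserves the space, inverts the torus through its Weyl group, and commutes with $W$. So $X_\Phi$ is an $SU_2$-model, and $H^*X_\Phi\cong\VV(\Phi)$ is $W$-equivariant.

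\section{Remarks}

\subsection{Relation to work of Khovanskii, Kiritchenko and Timorin}
These authors \cite{KKT} introduced a degree filtration on the functions on chambers of toric, and more general, arrangements. They describe the dual space by Hadwiger invariants, subject to reciprocity laws and period vanishing conditions. The equation $d\sigma(f)=0$ is the counterpart of their period conditions. We therefore claim no novelty for the filtration, or for the description of $\VV_m$ as a kernel. The contributions here are the full resolution, the presentation of the ring, its cohomological interpretations, and Theorem~\ref{weyl}. The shape of our complex, and the Leray argument, follow Totaro \cite{To} and Bibby \cite{Bi}.

\subsection{Relation to zonotopal algebras}
Suppose that $\AAA$ is unimodular and that all hypertori pass through the origin. Then $G=\{1\}$, the ring $\UU$ is the Artinian Orlik--Terao algebra, and the relations reduce to $v_c^{|C|-1}=0$. So $\VV$ is the internal zonotopal algebra \cite{HR} of the Gale dual. Theorem~\ref{main} then recovers the embedding in \cite[Rem.~2.3]{CP2} and, in characteristic zero, the main theorem of \cite{CDHP}.

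Without unimodularity the two algebras differ: in type $B_2$ the zonotopal algebra has dimension $3$, while $\dim\VV=4$. Lenz \cite{Le} constructed graded vector spaces, the internal periodic $\mathcal P$-spaces, whose Hilbert series are evaluations of the arithmetic Tutte polynomial. The idea of weighting the characters $\psi$ by the size of their support comes from that theory.

\subsection{Relation to affine shuffles}
The elements $s_k$ are the coweight lattice versions of Cellini's \cite{Ce}, which Fulman \cite{Fu} connected with Whitehouse's modules in type $A$. Counting alcoves by weighted cyclic descents goes back to \cite{Ce,LP,Yo}, and grading by dilations to McMullen \cite{Mc}. What Theorem~\ref{weyl}(i) adds is the identification of the eigenspaces with the graded pieces of $\VV(\Phi)$. Taking traces there gives
$$\sum_m k^{r-m}\dim\VV(\Phi)_m=\frac{|W|}{|\Omega|}\,\Ehr(k-1).$$
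For example, the Hilbert series are $1+8t+20t^2+16t^3+3t^4$ for $D_4$ and $1+4t+7t^2$ for $G_2$. The ring $\VG(G_2)$ has Hilbert series $1+6t+5t^2$, so the failure of (c) is visible in degree two.

\subsection{An analogue of the Early--Reiner injection}
Cutting the torus of type $B_n$ along the hypertori $g_i=1$ leaves an open cube, in which the other hypertori form the reflection arrangement of type $D_n$. Up to constants, its Heaviside functions are $y_{\epsilon_i\pm\epsilon_j}-y_{\epsilon_i}\mp y_{\epsilon_j}$, and together with $1$ they span $F_1$. By Theorem~\ref{weyl}(ii), the rule
$$u_{\epsilon_i\pm\epsilon_j}\longmapsto u_{\epsilon_i\pm\epsilon_j}-u_{\epsilon_i}\mp u_{\epsilon_j}$$
therefore embeds $\VG(D_n)$ in $\VG(B_n)$, with image $\sigma_0\VV(B_n)$. The same argument in type $A$ gives the injection $u_{ij}\mapsto u_{ij}+u_{jn}+u_{ni}$ of \cite[Thm.~3(i)]{ER}.

\subsection{What is left open}
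For a general arrangement, we realize $\Rees$ only as a quotient of $H^*_{U_1}Y(\AAA)$. Theorem~\ref{weyl} rules out $SU_2$-models in the exceptional types, but we do not know whether these types have natural models with only a circle action. We have also not treated integer coefficients, which \cite{CDHP} handles for graphs.

\end{document}
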